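# Conformally Kähler, Einstein–Maxwell metrics on all Hirzebruch surfaces and all toric del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the conformally Kähler, Einstein–Maxwell metrics in every Kähler class of every Hirzebruch surface. We prove that every Kähler class on a toric del Pezzo surface, in particular on $\mathbb{CP}^2$ blown up at two or three general points, contains such a metric. Finally, we show that the Futaki–Ono equation for the conformal factor is solvable in every Kähler class of every smooth compact toric surface.

## 1. Introduction

Let $X$ be a compact complex surface with a Kähler class $\Omega$. A *cKEM structure* in $\Omega$ is a pair $(g,f)$ such that $g$ is a Kähler metric in $\Omega$, $f$ is a positive Killing potential, and $f^{-2}g$ has constant scalar curvature. The metric $f^{-2}g$ then solves the Einstein–Maxwell equations [L1]. Two structures are *equivalent* if they differ by an automorphism of $X$ and a rescaling of $f$.

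Suppose that $X$ is toric. Let $\Delta$ be the Delzant polygon of $\Omega$, with area measure $dA$ and lattice length $d\sigma$ on the boundary. For an affine function $f>0$ on $\Delta$ put
$$B=\int_{\partial\Delta}f^{-2}d\sigma,\qquad V=\int_\Delta f^{-4}dA,\qquad E(f)=\frac{B^2}{6V}.$$
Futaki and Ono [FO1] showed that the factor $f$ of a toric cKEM structure is a critical point of $E$. Apostolov and Maschler [AM] showed that it must also satisfy a K-stability condition.

### Previous results

LeBrun constructed cKEM structures on $\mathbb F_0$ [L1], and $U(2)$-invariant ones in every Kähler class of every $\mathbb F_k$ [L2]. The classification on $\mathbb{CP}^2$ and $\mathbb F_0$ follows from [AM, FO1, La].

Using computer algebra, Futaki and Ono found further critical points on $\mathbb F_1,\dots,\mathbb F_4$. Viza de Souza [V] proved that these give cKEM structures, and he completed the classification on $\mathbb F_1$. He left open the classification for every $k\ge2$, and the existence of the additional structures for $k\ge5$.

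On toric surfaces with $b_2\ge3$, the known examples include cscK metrics, the Chen–LeBrun–Weber metric [CLW], and deformations [La]. Hallam [H] proved a blow-up theorem for weighted extremal metrics. For unweighted stability of polygons, see [WZ] and the account in [DM]. Jubert and Pan [JP] recently proved that, for given $f$, existence is equivalent to coercivity of a weighted Mabuchi energy. To my knowledge, existence in all Kähler classes was not known on any toric surface with $b_2\geq3$.

### New results

For a Kähler class on $\mathbb F_k$, $k\ge1$, let $\alpha\in(0,\infty)$ be the area of the negative section divided by the area of a fibre. Let $\alpha_k\in(\frac12,2)$ be the unique solution of
$$\alpha^{-1/2}+(\alpha+k)^{-1/2}=\sqrt2 .$$

**Theorem A.** *For every $k\ge1$ and every Kähler class on $\mathbb F_k$, the cKEM structures are, up to equivalence, exactly the following:*

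1. *one $U(2)$-invariant structure, for all $k$ and $\alpha$;*
2. *two further $U(2)$-invariant structures, if $k=1$ and $\alpha<1/8$;*
3. *one structure that is not $U(2)$-invariant, if $\alpha>\alpha_k$.*

Items 1 and 2 are LeBrun's structures. Item 3 is new for $k\ge5$, and completeness of the list is new for all $k\ge2$.

**Theorem B.** *Let $X$ be a toric del Pezzo surface and $\Omega$ any Kähler class. A positive affine function on $\Delta$ is the factor of a cKEM structure in $\Omega$ if and only if it is a critical point of $E$. Moreover, $\Omega$ contains a cKEM structure.*

**Theorem C.** *Let $X$ be any smooth compact toric surface.*

1. *In every Kähler class, $E$ attains its infimum, and $\min E<4$.*
2. *Let $\pi:X\to X_0$ be a toric birational morphism to a Hirzebruch or toric del Pezzo surface, and let $\Omega_0$ be any Kähler class on $X_0$. Every Kähler class on $X$ sufficiently close to $\pi^*\Omega_0$ contains a cKEM structure. In particular, $X$ admits cKEM structures.*

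The existence assertions of Theorems B and C(2) use the preprint [JP], through (F4) below. Theorems A and C(1), and the stability statement in Proposition 5, are independent of it. I do not decide whether every Kähler class on every toric surface contains a cKEM structure.

## 2. Preliminaries

Given $f$, put $c=B/V$ and
$$\mathcal F(\phi)=\int_{\partial\Delta}\phi f^{-3}d\sigma-c\int_\Delta\phi f^{-5}dA .$$
For affine $\phi$ we have $d(\log E)_f(\phi)=-4\mathcal F(\phi)/B$. So $f$ is *critical* exactly when $\mathcal F$ vanishes on affine functions. Fix an interior point $o$ of $\Delta$. We use four known results.

**(F1)** [FO2, La] Every cKEM structure on a toric surface is equivalent to a torus-invariant one. The factor $f$ is then a positive affine function on $\Delta$.

**(F2)** [AM] For given $f$ there is at most one torus-invariant cKEM structure, up to automorphisms. If one exists, then $f$ is critical and $\mathcal F(\phi)>0$ for every convex piecewise affine $\phi$ that is not affine.

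**(F3)** [V, §6], building on [Le, ACG, AC, AM]. Let $\Delta$ be a quadrilateral with consecutive vertices $s_1,\dots,s_4$. If $f$ is critical and $\sum_i(-1)^i/f(s_i)=0$, then $f$ is the factor of a cKEM structure.

**(F4)** Let $f$ be critical. Suppose there is $\lambda>0$ such that
$$\mathcal F(\phi)\ge\lambda\Big(\int_\Delta\phi\,dA+\int_{\partial\Delta}\phi\,d\sigma\Big)\tag{1}$$
for all continuous convex $\phi$ with $\phi\ge\phi(o)=0$. Then $f$ is the factor of a cKEM structure in $\Omega$.

Indeed, take the weights $(\mathrm v,\mathrm w)=(f^{-3},f^{-5})$. The uniform stability (1) makes the relative weighted Mabuchi energy coercive modulo the complex torus ([J]; see [DJL, Proposition 5.5]). By [JP, Theorem B], which allows arbitrary positive weights and Kähler classes, a $(\mathrm v,\mathrm w)$-extremal metric $g$ exists. The scalar curvature of $f^{-2}g$ is the weighted extremal affine function, which is constant because $f$ is critical.

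### Integration formulas

We use the projective change of variables of Apostolov–Calderbank [AC], as in [V]. Write $z=1/f$ and $\tilde\phi=\phi/f$. The map $\mathbf x\mapsto(\mathbf x-o)/f(\mathbf x)$ sends segments to segments. In the new coordinates:

- $\tilde\phi$ is affine whenever $\phi$ was affine; in particular, $z$ is affine;
- $f^{-3}dA$ is a constant multiple of area, which we call *$f$-area*;
- on each segment, $f^{-2}$ times the old length element is a constant multiple of the new one.

Midpoints in the new coordinates are called *$f$-midpoints*. Let subscripts denote values at endpoints or vertices. If $\theta,\tilde\theta\in[0,1]$ are the old and new affine parameters on a segment, then
$$f^{-2}d\theta=z_1z_2\,d\tilde\theta.\tag{2}$$
Let $\phi$ be affine. On a boundary segment of lattice length $l$,
$$\int\phi f^{-3}d\sigma=\tfrac12\, l z_1z_2(\tilde\phi_1+\tilde\phi_2).\tag{3}$$
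A triangle $T$ has $f$-area $S_T=|T|z_1z_2z_3$, and
$$\int_T\phi f^{-5}dA=\frac{S_T}{12}\sum_{i=1}^3\tilde\phi_i\,(z_i+z_1+z_2+z_3).\tag{4}$$
This is the usual formula for the integral of a product of two affine functions, applied to $\tilde\phi z$.

## 3. Proof of Theorem A

The polygon has vertices $(0,0),(b,0),(a,h),(0,h)$, where $b=a+kh$ and $\alpha=a/h$. Rescale so that $b=1+\rho$ and $a=1-\rho$, with $0<\rho<1$. The values of a positive affine $f$ at these vertices can be written as
$$b(u-t),\quad b(u+t),\quad a(v+t),\quad a(v-t),\qquad u,v>|t|.$$

**The functional.** Put $\Pi=(u^2-t^2)(v^2-t^2)$. By (2), $B=P/(ab\Pi)$, where
$$P=b(u^2-t^2)+a(v^2-t^2)+2h(uv+t^2).$$
Cutting along a diagonal gives $\int_\Delta f^{-3}dA=h(u+v)/(2ab\Pi)$. Adding a constant to $f$ corresponds to the vector field $b^{-1}\partial_u+a^{-1}\partial_v$, and the derivative of $\int f^{-3}$ along it is $-3V$. Hence $V=hW/(6a^2b^2\Pi^2)$, where
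$$W=2(u+v)\big[au(v^2-t^2)+bv(u^2-t^2)\big]-2\Pi .$$
Thus $E=P^2/(hW)$.

Introduce $\xi=u^2+v^2$, $\eta=u^2-v^2$, $\zeta=2uv$ and $\tau=2t^2$. Then
$$P=\xi+\rho\eta+h\zeta+(h-1)\tau,$$
$$W=\zeta(\xi+\rho\eta)+\tfrac12\zeta^2+\tau(\rho\eta-\zeta)-\tfrac12\tau^2 .$$
The map $(u,v)\mapsto(\xi,\eta,\zeta)$ is a diffeomorphism onto an open subset of the cone $\xi^2=\eta^2+\zeta^2$. By Euler's identity, $f$ is critical if and only if $dW=\lambda\,dP$ for some $\lambda$. With a multiplier $\mu$ for the cone, this reads
$$\begin{aligned}
\zeta&=\lambda+\mu\xi, &&\text{(a)}\\
\rho(\zeta+\tau)&=\lambda\rho-\mu\eta, &&\text{(b)}\\
\xi+\rho\eta+\zeta-\tau&=\lambda h-\mu\zeta, &&\text{(c)}\\
\rho\eta-\zeta-\tau&=\lambda(h-1). &&\text{(d)}
\end{aligned}$$
Equation (d) is imposed only when $t\ne0$.

**Critical points with $t=0$.** Equations (a) and (b) give $\mu(\eta+\rho\xi)=0$.

Suppose $\eta+\rho\xi=0$, that is, $u/v=\sqrt{a/b}$. Then (b) follows from (a). Equations (a) and (c) can be solved for $\lambda,\mu$, since $\zeta+h\xi\ne0$. So this point is always critical.

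Suppose $\mu=0$. The system reduces to $\lambda=\zeta$ and
$$bu^2-2(h-1)uv+av^2=0 .$$
A positive double root $u/v$ equals $\sqrt{a/b}$. There are two distinct positive roots exactly when $h-1>\sqrt{ab}$, and both then differ from $\sqrt{a/b}$. Since $a+b=2$, this condition is $\sqrt\alpha+\sqrt{\alpha+k}<\sqrt2$. It holds exactly when $k=1$ and $\alpha<1/8$.

These are the factors of LeBrun's structures [L2, FO1].

**Critical points with $t\ne0$.** Subtracting (a) and (d) from (c) gives $(1+\mu)(\xi+\zeta)=0$. So $\mu=-1$ and $\lambda=(u+v)^2$. Normalize $u+v=1$ and put $D=\xi-\tau$. The system is now equivalent to
$$\eta=-\rho D,\qquad(1-\rho^2)D=h.$$
Its solution is
$$D=\frac h{ab},\qquad u=\frac{1-\rho D}2,\qquad v=\frac{1+\rho D}2,\qquad 4t^2=1-2D+\rho^2D^2 .$$
These values satisfy
$$u^2-t^2=\tfrac12aD,\qquad v^2-t^2=\tfrac12bD.\tag{5}$$
So they define a positive $f$ with $t\neq0$ exactly when $\rho D<1$ and $1-2D+\rho^2D^2>0$. The quadratic is negative at $D=1/\rho$. The two conditions therefore say that $D$ lies below its smaller root $1/(1+\sqrt{ab})$. Equivalently, $h(\sqrt a+\sqrt b)^2<2ab$, which is $\alpha>\alpha_k$.

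**Existence and counting.** The alternating sum in (F3) is, up to sign,
$$2t\left(\frac1{b(u^2-t^2)}-\frac1{a(v^2-t^2)}\right).$$
It vanishes at every critical point, either because $t=0$ or by (5). So every critical point gives a cKEM structure. By (F1) and (F2) there are no others.

The lattice symmetry $(x,y)\mapsto(b-ky-x,y)$ of $\Delta$ comes from an automorphism of $\mathbb F_k$ and exchanges $t$ with $-t$. The two solutions with $t\neq0$ are therefore equivalent.

Every automorphism preserves the negative section, and $f$ is constant on that section exactly when $t=0$. So the structure with $t\ne0$ is not $U(2)$-invariant and is not equivalent to the others. When $t=0$, the extreme values of $f$ are $av$, taken on the negative section, and $bu$. Thus $u/v$ is an invariant, and the listed structures are pairwise inequivalent. ∎

## 4. Proof of Theorem C(1)

The positive affine functions with $f(o)=1$ form a bounded open set $\mathcal P$ in a plane. Since $E$ is scale invariant, it suffices to prove the following two lemmas. The strategy is modelled on the Yamabe problem, with $4$ corresponding to the value of the round sphere.

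**Lemma 1.** *If $f_n\in\mathcal P$ tends to $\partial\mathcal P$, then $\liminf E(f_n)\ge4$.*

*Proof.* Pass to a convergent subsequence whose members are all minimal at the same vertex. Choose lattice coordinates in which this vertex is the origin and its edges lie on the positive axes. Then $f_n=\varepsilon+\beta x+\gamma y$, where $\varepsilon\to0$ and $\beta,\gamma\ge0$ have limits that are not both zero.

Suppose both limits are positive. Integrating over the two edges, and over the whole quadrant, gives
$$B\ge\frac{\beta^{-1}+\gamma^{-1}}{\varepsilon}-O(1),\qquad 6V\le\frac1{\beta\gamma\varepsilon^2}.$$
Hence $\liminf E\ge\lim(\beta+\gamma)^2/(\beta\gamma)\ge4$.

Otherwise we may assume $\beta\to0$. Let $l$ be the length of the edge on the $x$-axis, and put $\varepsilon'=\varepsilon+\beta l$. Choose $K\geq0$ with $\Delta\subset\{x\le l+Ky\}$. Splitting the area integral at $x=l$, we get
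$$B\ge\frac l{\varepsilon\varepsilon'},\qquad 6V\le\frac{l(\varepsilon+\varepsilon')}{\gamma\varepsilon^2\varepsilon'^2}+\frac K{\gamma^2\varepsilon'^2}.$$
Therefore $1/E\le(\varepsilon+\varepsilon')/(\gamma l)+K\varepsilon^2/(\gamma l)^2\to0$. ∎

**Lemma 2.** $\inf E<4$.

*Proof.* In the same coordinates take $f=\varepsilon+x+y$, and let $H=\max_\Delta(x+y)$. On every edge where $x+y$ is not constant, integrality gives $d\sigma\le|d(x+y)|$. There is at most one other edge. It lies on $x+y=H$ and has lattice length at most $H$. Hence
$$B\le\frac2\varepsilon-\frac2{\varepsilon+H}+\frac H{(\varepsilon+H)^2}\le\frac2\varepsilon-\frac1{\varepsilon+H}.$$
Also $6V=\varepsilon^{-2}+O(1)$. So $E\le4-4\varepsilon/H+O(\varepsilon^2)<4$ for small $\varepsilon$. ∎

## 5. Reduction to a single crease

Let $f$ be critical. A *cut* is a nonconstant affine function $\ell$ whose zero line meets the interior of $\Delta$. Put $\ell_+=\max(\ell,0)$ and $G(\ell)=\mathcal F(\ell_+)$. Since $\mathcal F(\ell)=0$, we have $G(-\ell)=G(\ell)$.

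The next lemma is a weighted form of a reduction due to Donaldson [D] and Wang–Zhou [WZ].

**Lemma 3.** *If $G(\ell)>0$ for all cuts, then (1) holds.*

*Proof.* Consider cuts normalized by $\ell(o)\le0$ and $\max_\Delta\ell=1$. Let $R$ be the largest lattice distance from $o$ to the line of an edge. The divergence theorem for $\ell_+\cdot(\mathbf x-o)$ gives
$$R\int_{\partial\Delta}\ell_+d\sigma\ \ge\int_{\Delta\cap\{\ell>0\}}(3\ell-\ell(o))\,dA\ \ge\ |\ell(o)|\int_\Delta\ell_+dA .$$
So there is a constant $L$, depending only on upper bounds for $R$, $c$, $f$ and $1/f$, such that
$$G(\ell)\ge\int_\Delta\ell_+dA\quad\text{whenever }\ell(o)\le-L.\tag{6}$$
The normalized cuts with $\ell(o)\ge-L$ form a compact set. Hence there is $\lambda_1>0$ with $G(\ell)\ge\lambda_1\int_\Delta\ell_+$ for all cuts with $\ell(o)\le0$.

Let $\phi\ge\phi(o)=0$ be convex and piecewise affine. Let $\hat\phi\ge\phi$ be the largest convex function with the same boundary values. Its graph is the lower convex hull of finitely many points lying over $\partial\Delta$. Its creases are therefore chords that do not cross in the interior of $\Delta$. So $\hat\phi=\ell_0+\sum_j(\ell_j)_+$, with $\ell_0$ affine and each $\ell_j$ a cut satisfying $\ell_j(o)\le0$. It follows that
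$$\mathcal F(\phi)=\sum_jG(\ell_j)+c\int_\Delta(\hat\phi-\phi)f^{-5}dA\ \ge\ \lambda_2\|\phi-\ell_0\|_{L^1},$$
with $\lambda_2>0$ independent of $\phi$.

The function $-\ell_0$ supports the convex function $\phi-\ell_0$ at $o$. The $L^1$ norm of a convex function controls its value and its subgradients at a fixed interior point. Thus $\|\ell_0\|_{L^1}\le C\|\phi-\ell_0\|_{L^1}$, and so $\int_\Delta\phi\le C'\mathcal F(\phi)$. The definition of $\mathcal F$ then gives $\int_{\partial\Delta}\phi\le C''\mathcal F(\phi)$. Uniform approximation extends these bounds to continuous convex $\phi$. ∎

## 6. Proof of Theorem B

In suitable lattice coordinates, the primitive edge vectors of the polygon of a toric del Pezzo surface belong to
$$\mathcal V=\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.$$
We measure angles in a Euclidean structure that makes $\mathcal V$ a regular hexagon. All twelve symmetries of this hexagon preserve the lattice. Define a norm on covectors by
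$$N(d\ell)=\max_{e\in\mathcal V}d\ell(e).$$
Throughout this section $f$ is critical.

### Parallel chords

Let $\ell$ be a cut with $N(d\ell)=1$, and write $\ell(\Delta)=[t_-,t_+]$. Let $r(t)\,dt$ be the push-forward of $dA$ under $\ell$. Let $f_1(t)\le f_2(t)$ be the values of $f$ at the ends of the chord $\{\ell=t\}$.

**Lemma 4.** *We have $G(\ell)>0$ in each of the following cases:*

*(i) $c\,r(0)\le2f_1(0)f_2(0)$;*

*(ii) the line $\ell=0$ is parallel to a vector of $\mathcal V$.*

*Proof.* By convexity of $\Delta$, the functions $r$ and $f_2$ are concave and $f_1$ is convex. Also $f_2-f_1=\kappa r$ for a constant $\kappa\ge0$. Put $z_i=1/f_i$.

Push the signed measure $\mathcal F$ forward by $\ell$. By (2), the result consists of nonnegative atoms at $t_\pm$ and the density
$$\psi=\frac{z_1^3}{n_1}+\frac{z_2^3}{n_2}-\frac c4\,rz_1z_2(z_1+z_2)(z_1^2+z_2^2).$$
Here $n_i\in(0,1]$ is the value of $|d\ell|$ on the primitive vector of the edge met by the chord.

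If $\psi\ge0$ on $(0,t_+)$ or on $(t_-,0)$, then $G(\ell)=G(-\ell)>0$. The inequality is strict because at the corresponding end $t_\pm$ either there is a positive atom, or $r\to0$ and $\psi>0$ nearby.

(i) Since $(z_1+z_2)(z_1^2+z_2^2)\le2(z_1^3+z_2^3)$, we have
$$\psi\ge(z_1^3+z_2^3)\Big(1-\frac c{K_1}\Big),\qquad K_1=\frac{2f_1f_2}r=2\kappa f_1+\frac{2f_1^2}r .$$
The expression $f_1^2/r$ is jointly convex, increasing in $f_1$ and decreasing in $r$. So $K_1$ is convex in $t$. As $K_1(0)\ge c$, we have $K_1\ge c$ on one whole side of $0$.

(ii) Now $n_1=n_2=1$, so $\psi=(z_1^3+z_2^3)(1-c/K_2)$, where
$$K_2=\frac{4f_1f_2(f_1^2-f_1f_2+f_2^2)}{r(f_1^2+f_2^2)}.$$
If $\kappa=0$, then $K_2=K_1$. If $\kappa>0$, then
$$K_2=4\kappa\big(f_1+f_1\chi(f_2/f_1)\big),\qquad\chi(s)=\frac1{s-1}\cdot\frac1{s^2+1}.$$
On $s>1$ both factors of $\chi$ are positive, decreasing and convex, hence so is $\chi$. Thus $f_1\chi(f_2/f_1)$ is jointly convex, increasing in $f_1$ and decreasing in $f_2$. In both cases $K_2$ is convex in $t$.

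The function $\Psi(t)=G(\ell-t)$ vanishes at $t_\pm$ and satisfies $\Psi''=\psi$ between them. If $\Psi(0)\le0$, then $\Psi$ has a nonpositive minimum at an interior point $t_0$, and there $K_2(t_0)\ge c$. By convexity of $K_2$, we have $\psi\ge0$ on one side of $t_0$. Hence $\Psi(t_0)>0$, a contradiction. ∎

### All cuts

**Proposition 5.** *On the polygon of a toric del Pezzo surface, $G(\ell)>0$ for every critical $f$ and every cut $\ell$.*

*Proof.* Suppose not. The affine functions with $N(d\ell)=1$ whose zero line meets $\Delta$ form a compact set, and $G$ vanishes on those that are not cuts. So the minimum $-\delta\le0$ of $G$ on this set is attained at a cut $\ell$.

By Lemma 4(ii), the line $\ell=0$ is not parallel to a vector of $\mathcal V$. Hence a unique $e\in\mathcal V$ satisfies $d\ell(e)=1$, and $N(d\ell')=d\ell'(e)$ for $\ell'$ near $\ell$. By homogeneity,
$$\ell'\longmapsto G(\ell')+\delta\,d\ell'(e)\quad\text{has a local minimum at }\ell.\tag{7}$$
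Put $\mathcal F_+(\phi)=\mathcal F(\phi\,1_{\{\ell>0\}})$. Differentiating (7) gives
$$\mathcal F_+(\phi)=-\delta\,d\phi(e)\qquad\text{for all affine }\phi.\tag{8}$$

The exterior angles of $\Delta$ are $60^\circ$ or $120^\circ$. Add them over the vertices in each open half-plane $\{\pm\ell>0\}$. If one sum is at most $120^\circ$, we may assume it is the sum for $\{\ell>0\}$, and we are in Case 1 or Case 2 below. Otherwise both sums equal $180^\circ$, and we are in Case 3.

**Case 1: $\{\ell>0\}$ contains exactly one vertex $O$.**

The piece cut off is a triangle $OP_1P_2$, of $f$-area $S$. Let $e_1,e_2$ be the primitive edge vectors leaving $O$. Since $d\ell(e_i)<0$, the vector $e$ is one of $-e_1$, $-e_2$, $-e_1-e_2$.

Take the affine $\phi$ with $\tilde\phi(O)=1$ and $\tilde\phi(P_1)=\tilde\phi(P_2)=-1$. Then $d\phi(e_i)<0$, so $d\phi(e)>0$, and (8) gives $\mathcal F_+(\phi)\le0$. But (3) and (4) give
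$$\mathcal F_+(\phi)=\tfrac16cS\,\big(z(P_1)+z(P_2)\big)>0,$$
a contradiction.

**Case 2: $\{\ell>0\}$ contains exactly two vertices, both with exterior angle $60^\circ$.**

After a translation and a symmetry of $\mathcal V$, the piece cut off has vertices
$$R_1=(a,0),\quad P_1=(u,0),\quad P_2=(0,v),\quad R_2=(0,a),\qquad 0<a<u<v .$$
Then $\ell=u-x-uy/v$, $e=(-1,0)$ and $r(0)=v$. Put $z_i=z(P_i)$ and $w_i=z(R_i)$. We shall prove that $cvz_1z_2<2$. By Lemma 4(i), this contradicts $G(\ell)\le0$.

Let $S$ be the $f$-area of the piece. Let $pS$ and $qS$ be the $f$-areas of the triangles $R_1P_1P_2$ and $R_2P_1P_2$. In the new coordinates, the diagonals meet at $pR_2+(1-p)P_1=qR_1+(1-q)P_2$. Hence
$$pw_2+(1-p)z_1=qw_1+(1-q)z_2.\tag{9}$$

Let $M_0,M_1,M_2$ be the $f$-midpoints of $R_1R_2$, $R_1P_1$, $R_2P_2$. The masses of these sides for $f^{-2}d\sigma$ are
$$A_0=aw_1w_2,\qquad A_1=(u-a)w_1z_1,\qquad A_2=(v-a)w_2z_2 .$$
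Define affine functions $\phi_i$ by $\tilde\phi_i(M_i)=1$ and $\tilde\phi_i(M_j)=0$ for $j\neq i$. By (3), $\mathcal F_+(\phi_i)=A_i-A_i^*$, where $A_i^*$ is the integral of $c\phi_if^{-5}$ over the piece. We claim that
$$\begin{aligned}
A_1^*&=\tfrac{cS}6\,(w_1+z_2+2pz_1),\\
A_2^*&=\tfrac{cS}6\,(w_2+z_1+2qz_2),\\
A_0^*&=\tfrac{cS}6\,\big((1-q)w_1+(1-p)w_2-pz_1-qz_2\big).
\end{aligned}$$
Indeed, $\tilde\phi_1$ takes the values $1-p,\ 1+p,\ 1-p,\ p-1$ at $R_1,P_1,P_2,R_2$. Applying (4) on both sides of the diagonal $R_1P_2$ gives the first formula. The second is symmetric. Finally $\sum\phi_i=f$, so the two triangulations give
$$\sum A_i^*=\tfrac{cS}3\big(w_1+z_2+pz_1+(1-p)w_2\big)=\tfrac{cS}3\big(w_2+z_1+qz_2+(1-q)w_1\big).$$
Averaging these expressions and subtracting $A_1^*+A_2^*$ gives the third formula.

Along the side from $R_1$ to $P_1$, the function $\phi_0$ passes from positive to negative, and $\phi_2$ from negative to positive. So $\partial_x\phi_0<0<\partial_x\phi_2$. The function $\phi_1$ is negative at $R_2$ and positive at $R_1$ and $P_2$. It therefore increases in the directions $(1,-1)$ and $(0,1)$, so $\partial_x\phi_1>0$. Now (8) yields
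$$A_0\le A_0^*,\qquad A_1\ge A_1^*,\qquad A_2\ge A_2^* .$$

The formula for the $f$-area of a triangle gives
$$2pS=A_1vz_2,\qquad 2(1-p)S=A_0(v-a)z_2.\tag{10}$$
Thus $(1-p)A_1<pA_0$, and so $(1-p)A_1^*<pA_0^*$. Insert the formulas above and eliminate $pw_2$ by (9). This gives the first of the following inequalities, and the symmetric argument gives the second:
$$z_1+qz_2<(2p-1)(1-q)\,w_1,\qquad z_2+pz_1<(2q-1)(1-p)\,w_2 .$$
In particular $p,q>\frac12$.

If $p\le\frac45$, the first inequality gives $w_1>\frac{10}3z_1>4pz_1$. If $p\ge\frac45$, the second gives $w_2>4z_1$, and then (9) gives $w_1+z_2>pw_2>4pz_1$. In either case $w_1+z_2>4pz_1$. Using (10),
$$A_1\ge A_1^*>cpSz_1=\tfrac12\,cvz_1z_2\,A_1 .$$
So $cvz_1z_2<2$, as required.

**Case 3: the line $\ell=0$ joins interior points of two parallel edges.**

We may assume that these edges lie on $y=0$ and $y=h$. After a rotation by $180^\circ$ and a change of sign of $\ell$ if necessary, $\partial_xf\ge0$ and $\partial_x\ell>0$. For $s=(s_1,s_2)$ put
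$$\ell_s=x-(1-y/h)s_1-(y/h)s_2 .$$
Then $\ell$ is a positive multiple of some $\ell_{s^0}$. Let $Q_1=(s_1^1,0)$ and $Q_2=(s^1_2,h)$ be the right endpoints of the two edges.

Let $s$ lie between $s^0$ and $s^1$, and put $z_1=z(s_1,0)$ and $z_2=z(s_2,h)$. The Hessian of $s\mapsto G(\ell_s)$ is
$$H_s(b)=z_1^3b_1^2+z_2^3b_2^2-ch\int_0^1\big((1-\theta)b_1+\theta b_2\big)^2f^{-5}d\theta ,$$
where the integral is along the chord $\ell_s=0$. By (2), its matrix in the variables $z_i^{3/2}b_i$ is
$$I-\frac{ch}{12}\begin{pmatrix}z_2(3z_1+z_2)&\sqrt{z_1z_2}\,(z_1+z_2)\\ \sqrt{z_1z_2}\,(z_1+z_2)&z_1(z_1+3z_2)\end{pmatrix}.$$
By (7), $H_{s^0}\ge0$. As $s_1,s_2$ increase, $z_1,z_2$ do not increase. The largest eigenvalue of a symmetric matrix with positive entries is monotone in those entries. Hence $H_s\ge0$ on the whole segment from $s^0$ to $s^1$.

Let $T$ be the trapezoid between the chords $\ell_{s^0}=0$ and $\ell_{s^1}=0$. Let $\mathcal F_T$ be the part of $\mathcal F$ carried by the interior of $T$ and its two horizontal sides. The function $s\mapsto\mathcal F_T((\ell_s)_+)$ has Hessian $H_s$, and it vanishes together with its gradient at $s^1$. Therefore $\mathcal F_T(\ell)\ge0$.

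It remains to show that the rest of $\Delta\cap\{\ell>0\}$ contributes positively to $G(\ell)$. This is clear if $Q_1Q_2$ is an edge.

Otherwise the rest is a triangle $Q_1Q_2Q_3$. Its edges $Q_1Q_3$ and $Q_2Q_3$ have lattice lengths $h_1,h_2$ with $h_1+h_2=h$, and its area is $h_1h_2/2$. From now on let $z_i=z(Q_i)$. By (3) and (4), the contribution of this triangle is $\frac12\sum k_i\tilde\ell(Q_i)$, where
$$\begin{aligned}
k_1&=h_1z_1z_3\big[1-\tfrac c{12}h_2z_2(2z_1+z_2+z_3)\big],\\
k_2&=h_2z_2z_3\big[1-\tfrac c{12}h_1z_1(z_1+2z_2+z_3)\big],\\
k_3&=k_1+k_2+\tfrac c6h_1h_2z_1z_2z_3(z_1+z_2).
\end{aligned}$$
The point $Q_3$ lies horizontally to the right of $(h_2Q_1+h_1Q_2)/h$. So $hf(Q_3)\ge h_2f(Q_1)+h_1f(Q_2)$, which gives $h_2z_3<hz_1$. Consequently
$$\tfrac c{12}h_2z_2(2z_1+z_2+z_3)<\tfrac{ch}{12}z_2(3z_1+z_2)\le1,$$
where the last step uses $H_{s^1}\ge0$. Thus $k_1>0$. By symmetry $k_2>0$, and then $k_3>0$. Hence $G(\ell)>0$, a contradiction. ∎

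By Proposition 5, Lemma 3 and (F4), every critical $f$ is the factor of a cKEM structure. The converse is part of (F2). Theorem C(1) provides a critical point in every Kähler class. This proves Theorem B. ∎

## 7. Proof of Theorem C(2)

Suppose that Kähler classes $\Omega_n\to\pi^*\Omega_0$ contain no cKEM structure. After translation, their polygons $\Delta_n$ converge to the polygon $\Delta_0$ of $\Omega_0$, with the exceptional edges shrinking to vertices. Write $E_n$ and $E_0$ for the corresponding functionals. Fix $o$ in the interior of $\Delta_0$, and choose $m$ with $\min E_0<m<4$.

By Lemma 1, the set $\{f:f(o)=1,\ E_0(f)\le m\}$ is compact, and $E_n\to E_0$ uniformly on it. For large $n$, a minimizer $f_n$ of $E_n$ on this set satisfies $E_0(f_n)<m$. It is therefore critical for $E_n$. Along a subsequence, $f_n$ converges to a minimizer $f_0$ of $E_0$. Let $G_n$ and $G_0$ be the associated functions on cuts. Then $G_0>0$ on all cuts, by Proposition 5 in the del Pezzo case and by §3 and (F2) in the Hirzebruch case.

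By Lemma 3 and (F4), each $\Delta_n$ has a cut with $G_n(\ell_n)\le0$. Normalize it by $\ell_n(o)\le0$ and $\max_{\Delta_n}\ell_n=1$. The constant $L$ in (6) can be chosen independent of $n$, so the $\ell_n$ are bounded. A subsequence converges to a cut $\ell$ of $\Delta_0$ with $G_0(\ell)\le0$, a contradiction.

Finally, every smooth compact toric surface is an iterated toric blow-up of $\mathbb{CP}^2$ or of some $\mathbb F_k$, and $\pi^*\Omega_0$ lies in the closure of its Kähler cone. This gives the last assertion. ∎
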